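# Completeness at every base for the base-extension semantics of classical linear logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barroso-Nascimento, Piotrovskaya and Pimentel proved that an inference is supported in all atomic bases exactly when it is derivable in MALL. We determine what each individual base supports. A calculus with one ω-rule is sound and complete at every base. For schematic bases we obtain finitary calculi, including one for full linear logic with exponentials. No effective calculus works in general: MALL support is $\Pi^1_1$-complete in a base with decidable derivability. We also show that the clause for $!$ proposed by those authors is sound but incomplete, and we axiomatise its logic.

## 1. Introduction

Base-extension semantics defines a relation $\Gamma\Vdash_{\mathcal B}\chi$ of *support* in a set $\mathcal B$ of atomic rules. A *global* completeness theorem describes the inferences supported in all bases. A *local* one describes those supported in a given base. Since support is monotone, global completeness is the local statement for the least base.

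### Previous results

- Barroso-Nascimento, Piotrovskaya and Pimentel [1] prove global soundness and completeness for classical MALL. They propose clauses for $!$ and $?$ and leave their correctness open.
- Buzoku [4] proves the global theorem for intuitionistic linear logic with $!$, over a different kind of base.
- Piotrovskaya [2] gives the global theorem for full classical linear logic LL. She uses different exponential clauses, based on *structural atoms*. She also translates between bases and phase models.
- Barroso-Nascimento, Chakrabarty and Pimentel [3] give a uniform treatment of classical, intuitionistic and Jankov logic, and of classical and intuitionistic MALL.
- Gheorghiu [5] proves a local theorem for intuitionistic propositional logic, over finitely presented bases.

To my knowledge, no calculus for support in an arbitrary given base was known for linear logic, even for MALL.

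### New results

We keep the bases and the MALL clauses of [1] unchanged. We study two clauses for $!$. Clause (e) is the one proposed in [1], and clause (s) is a variant of Piotrovskaya's. Precise statements are in §2.4.

- **Theorem A** gives a sound and complete calculus at *every* base, for MALL together with clause (e).
- **Theorem B** gives *finitary* sound and complete calculi at every schematic base, for both clauses. Under (s) the calculus is full LL plus rules induced by the base. The least base yields global completeness for LL, and hence the main theorem of [1].
- **Theorem C** settles the question left open in [1]. Clause (e) is sound, and its logic is LL plus an excluded-middle axiom, which is strictly stronger than LL.
- **Theorem D** shows that support in a fixed decidable base can be $\Pi^1_1$-complete. So Theorem A cannot be made effective, and Theorem B cannot hold for all bases.

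Several ideas are borrowed. Section 3 adapts Makinson's use of maximal bases [6]. Naming formulas by atoms is due to Sandqvist [7]. The linearity condition on schemas comes from the theory of analytic structural rules [10]. Section 5.2 is a Henkin–Orey style omitting-types argument. The metatheory is classical.

## 2. Definitions and statements

### 2.1 Linear logic

Let $\mathrm{At}$ be a countably infinite set of atoms. As in [1], $\bot\in\mathrm{At}$. For $\bot\in O\subseteq \mathrm{At}$, let $\mathrm{Fm}(O)$ be the set of formulas built from $O$ with $\otimes$, ⅋, $\multimap$, $\&$, $\oplus$, $1$, $\top$, $0$ and $!$. Put
$$\neg\varphi=\varphi\multimap\bot,\qquad ?\varphi=\neg\,!\neg\varphi,\qquad {\sim}\varphi=\,!\varphi\multimap 0 .$$
For a finite multiset $\Gamma$, write $\bigotimes\Gamma$ for its tensor product, which is $1$ if $\Gamma$ is empty.

We present LL with sequents $\Gamma\Rightarrow\chi$. Its rules are:

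- those of intuitionistic linear logic, including cut and the four rules for $!$ (dereliction, weakening, contraction and promotion);
- the rule from $\Gamma,\neg\varphi\Rightarrow\bot$ to $\Gamma\Rightarrow\varphi$;
- rules making $\varphi$ ⅋ $\psi$ equivalent to $\neg(\neg\varphi\otimes\neg\psi)$.

By cut elimination for linear logic, LL is conservative over MALL. A *consequence relation* is a set of sequents closed under the rules of LL.

### 2.2 Bases and support

Let $M$ be the commutative monoid of finite multisets of atoms, with unit $\varepsilon$. The letters $K,L,S$ range over $M$, and commas denote multiset union.

An *atomic sequent* has the form $L\vdash q$. An *atomic rule* has finitely many atomic sequents as premises and one as conclusion. Its contexts are fixed. A *base* is a set of atomic rules containing all instances of
$$\frac{}{p\vdash p}\ (\mathrm{Ax})\qquad\qquad\frac{L\vdash p\qquad K,p\vdash q}{L,K\vdash q}\ (\mathrm{Subs}).$$
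The least base is $\mathcal S$. Derivability in $\mathcal B$ is written $L\vdash_{\mathcal B}q$.

For an atom $a$, let $W_a$ be the set of all rules
$$\frac{L\vdash q}{L,a\vdash q}\qquad\qquad\frac{L,a,a\vdash q}{L,a\vdash q}\qquad(L\in M,\ q\in\mathrm{At}).$$
The clause for $!$ depends on a submonoid $J(\mathcal B)$ of $M$. The two choices are:

- **(e)** $J(\mathcal B)=\{\varepsilon\}$.
- **(s)** $J(\mathcal B)$ consists of the multisets of atoms $a$ with $W_a\subseteq\mathcal B$.

Support is defined as follows, with $\mathcal C$ ranging over the bases containing $\mathcal B$.

- $\Vdash^L_{\mathcal B}p$ iff, for all $\mathcal C$ and $K$, $\ p,K\vdash_{\mathcal C}\bot$ implies $L,K\vdash_{\mathcal C}\bot$.
- For $n\ge1$: $\varphi_1,\dots,\varphi_n\Vdash^L_{\mathcal B}\chi$ iff, for all $\mathcal C$ and $K_1,\dots,K_n$ such that $\Vdash^{K_i}_{\mathcal C}\varphi_i$ for each $i$, we have $\Vdash^{L,K_1,\dots,K_n}_{\mathcal C}\chi$.
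- $\Vdash^L_{\mathcal B}\varphi\,\&\,\psi$ iff $\Vdash^L_{\mathcal B}\varphi$ and $\Vdash^L_{\mathcal B}\psi$.
- $\Vdash^L_{\mathcal B}\top$ always holds.
- $\Vdash^L_{\mathcal B}0$ iff $\Vdash^{L,K}_{\mathcal B}\bot$ for all $K$.
- For $\theta$ in the table, $\Vdash^L_{\mathcal B}\theta$ iff, for all $\mathcal C,K,K'$, the hypothesis implies $\Vdash^{L,K,K'}_{\mathcal C}\bot$. Omit $K'$ when it does not occur in the hypothesis.

| $\theta$ | hypothesis |
|---|---|
| $1$ | $\Vdash^K_{\mathcal C}\bot$ |
| $\varphi\otimes\psi$ | $\varphi,\psi\Vdash^K_{\mathcal C}\bot$ |
| $\varphi\multimap\psi$ | $\Vdash^K_{\mathcal C}\varphi$ and $\psi\Vdash^{K'}_{\mathcal C}\bot$ |
| $\varphi$ ⅋ $\psi$ | $\varphi\Vdash^K_{\mathcal C}\bot$ and $\psi\Vdash^{K'}_{\mathcal C}\bot$ |
| $\varphi\oplus\psi$ | $\varphi\Vdash^K_{\mathcal C}\bot$ and $\psi\Vdash^{K}_{\mathcal C}\bot$ |
| $!\varphi$ | for all $\mathcal D\supseteq\mathcal C$ and $S\in J(\mathcal D)$, $\ \Vdash^S_{\mathcal D}\varphi$ implies $\Vdash^{S,K}_{\mathcal D}\bot$ |

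We omit the superscript $\varepsilon$. An inference is *valid* if every base supports it.

Under (e), these are exactly the clauses of [1], including the one proposed there for $!$. Choice (s) uses the idea of structural atoms from [2]. It differs from [2] in using the bases of [1], in allowing arbitrary succedents in $W_a$, and in testing structurality in the extension $\mathcal D$. For MALL formulas the choice is irrelevant.

### 2.3 The calculus of a base

A *schema* is an expression
$$\frac{K_1,\mathbf X_1\vdash q_1\quad\cdots\quad K_n,\mathbf X_n\vdash q_n}{K,X_1,\dots,X_m\vdash q}\qquad(n,m\ge0).$$
Here $K,K_i\in M$ and $q,q_i\in\mathrm{At}$ are fixed. The $X_j$ are distinct variables, and each $\mathbf X_i$ is a finite multiset of these variables. An *instance* replaces the variables by arbitrary elements of $M$.

A base is *schematic* if it consists of $\mathcal S$ and all instances of some set of schemas, and infinitely many atoms occur in none of these schemas. Examples are all finite extensions of $\mathcal S$, and the simulation bases used in the completeness proof of [1].

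A *naming* consists of a set $O$ with $\bot\in O\subseteq\mathrm{At}$ and a map $\natural:\mathrm{At}\to\mathrm{Fm}(O)$ that fixes $O$ pointwise. We extend $\natural$ to multisets. We use two kinds.

- The *trivial naming*, available for every base, has $O=\mathrm{At}$.
- A *full naming*, available for a schematic base, has $O$ coinfinite and containing all atoms of the schemas. It maps $N=\mathrm{At}\setminus O$ bijectively onto $\mathrm{Fm}(O)$.

We call $a\in N$ the *name* of $a^\natural$. It is a *!-name* if $a^\natural$ has the form $!\varphi$. Let $\mathcal B^+$ be $\mathcal B$ together with $W_a$ for every !-name $a$. For the trivial naming, $\mathcal B^+=\mathcal B$.

Write $K_1;\dots;K_n\succ K$, where $n\ge 0$, if $K\vdash\bot$ is derivable in $\mathcal B^+$ from the assumptions $K_i\vdash\bot$. Consider the following rules and axioms over $\mathrm{Fm}(O)$:
$$\frac{K_1^\natural\Rightarrow\bot\quad\cdots\quad K_n^\natural\Rightarrow\bot}{K^\natural\Rightarrow\bot}\qquad\text{if }K_1;\dots;K_n\succ K \tag{R}$$
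$$!\neg{\textstyle\bigotimes}K_1^\natural,\ \dots,\ !\neg{\textstyle\bigotimes}K_n^\natural,\ K^\natural\Rightarrow\bot\qquad\text{if }K_1;\dots;K_n\succ K \tag{R$'$}$$
$$\Rightarrow\ !\varphi\ \oplus\ !{\sim}\varphi \tag{EM}$$
$$\frac{\Gamma,\ !(\bigotimes L\multimap\varphi),\ L\Rightarrow\chi\quad\text{for every }L\in M}{\Gamma,\varphi\Rightarrow\chi} \tag{$\Omega$}$$

Define three calculi:

- $\mathrm{LL}[\mathcal B]$ is LL + (R), for a full naming.
- $\mathrm{LL}^{\circ}[\mathcal B]$ is LL + (R′) + (EM), for a full naming.
- $\mathrm{LL}^{\omega}[\mathcal B]$ is LL + (R′) + (EM) + (Ω), for the trivial naming. Its derivations are well-founded trees.

Corollary 7 gives a simpler form of $\mathrm{LL}[\mathcal B]$ in common cases.

### 2.4 Results

Proposition 2 shows that $\Gamma\Vdash^L_{\mathcal B}\chi$ iff $L,\Gamma\Vdash_{\mathcal B}\chi$. So it suffices to treat the empty superscript.

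**Theorem A.** *Use clause (e). For every base $\mathcal B$, we have $\Gamma\Vdash_{\mathcal B}\chi$ iff $\mathrm{LL}^\omega[\mathcal B]$ derives $\Gamma\Rightarrow\chi$.*

**Theorem B.** *Let $\mathcal B$ be schematic. Take any full naming for which $O$ contains the atoms of $\Gamma$ and $\chi$.*

1. *Under (s), $\Gamma\Vdash_{\mathcal B}\chi$ iff $\mathrm{LL}[\mathcal B]$ derives $\Gamma\Rightarrow\chi$.*
2. *Under (e), $\Gamma\Vdash_{\mathcal B}\chi$ iff $\mathrm{LL}^\circ[\mathcal B]$ derives $\Gamma\Rightarrow\chi$.*

In particular, support in a base given by finitely many schemas is recursively enumerable.

**Theorem C.** *Under (e), the valid inferences are exactly those derivable in* LL + (EM). *They include*
$$!\big(\,!(\,!p\multimap q)\multimap p\big)\Rightarrow p,$$
*where $p,q,\bot$ are distinct atoms. This sequent is not derivable in* LL.

**Theorem D.** *There is a decidable base $\mathcal B$, with $\vdash_{\mathcal B}$ decidable, for which the set of MALL formulas $\varphi$ with $\Vdash_{\mathcal B}\varphi$ is $\Pi^1_1$-complete. In every decidable base, support under either clause is $\Pi^1_1$.*

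## 3. Eliminating base extensions

A *model* of $\mathcal B$ is a set $T$ of atomic sequents closed under the rules of $\mathcal B$. Write $\mathrm{Mod}(\mathcal B)$ for the set of models, and call the models of $\mathcal S$ *theories*. The sequents derivable in $\mathcal B$ form its least model. The set $\mathrm{All}$ of all atomic sequents is a model of every base.

For a theory $T$, let $\mathcal C_T$ be the base consisting of *all* atomic rules under which $T$ is closed. Then
$$T\in\mathrm{Mod}(\mathcal B)\iff\mathcal B\subseteq\mathcal C_T,\qquad\qquad \mathrm{Mod}(\mathcal C_T)=\{T,\mathrm{All}\}.\tag{1}$$
The first statement is the definition. For the second, note that $\mathcal C_T$ contains each member of $T$ as an axiom. It also contains the rule from $s$ to $t$ for every $s\notin T$ and every $t$. So a model of $\mathcal C_T$ contains $T$, and equals $\mathrm{All}$ if it contains anything else.

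Each theory $T$ determines a phase model on $M$. Put
$$P_T=\{L:(L\vdash\bot)\in T\},\qquad J_T=J(\mathcal C_T).$$
For $X,Y\subseteq M$, let $XY$ be the set of unions of a member of $X$ with a member of $Y$. Let $X^\perp=\{K:\{K\}X\subseteq P_T\}$. Define $[\varphi]=[\varphi]_T\subseteq M$ by
$$\begin{aligned}
[p]&=\{p\}^{\perp\perp}, & [1]&=P_T^\perp,\\
[\top]&=M, & [0]&=M^\perp,\\
[\varphi\otimes\psi]&=([\varphi][\psi])^{\perp\perp}, & [\varphi\multimap\psi]&=([\varphi][\psi]^\perp)^\perp,\\
[\varphi\,\&\,\psi]&=[\varphi]\cap[\psi], & [\varphi\oplus\psi]&=([\varphi]^\perp\cap[\psi]^\perp)^\perp,\\
[\varphi\text{ ⅋ }\psi]&=([\varphi]^\perp[\psi]^\perp)^\perp, & [\,!\varphi]&=(J_T\cap[\varphi])^{\perp\perp}.
\end{aligned}$$
We have $[\bot]=P_T$. Indeed, (Ax) gives $\varepsilon\in\{\bot\}^\perp$ and hence $[\bot]\subseteq P_T$, while (Subs) gives the reverse inclusion.

Call $\varphi_1,\dots,\varphi_n\Rightarrow\chi$ *true in $T$* if $[\varphi_1]\cdots[\varphi_n]\subseteq[\chi]$. The empty product is $\{\varepsilon\}$.

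Under either clause, $J_T$ is a submonoid of $M$. For $S\in J_T$ and $K\in M$, each of $K\in P_T$ and $(K,S,S)\in P_T$ implies $(K,S)\in P_T$. These are the hypotheses of the soundness theorem for phase semantics [8, 9]. It states that each $[\varphi]$ is a *fact*, meaning $[\varphi]=[\varphi]^{\perp\perp}$, and that **every rule of LL preserves truth in $T$**. We also use the standard identities $[\neg\varphi]=[\varphi]^\perp$ and
$$XY\subseteq Z\iff X^{\perp\perp}Y\subseteq Z\qquad\text{for every fact }Z.\tag{2}$$

Now let $X$ be a map from bases to subsets of $M$, and write $X_T=X(\mathcal C_T)$. Call $X$ *pointwise* if $X_{\mathrm{All}}=M$ and
$$X(\mathcal B)=\bigcap_{T\in\mathrm{Mod}(\mathcal B)}X_T\qquad\text{for all }\mathcal B.$$
Pointwise maps are monotone and are closed under intersection.

**Lemma 1.** *Let $X^1,\dots,X^n$ be monotone and let $Y$ be pointwise. Define*
$$Z(\mathcal B)=\{L:\ \{L\}X^1(\mathcal C)\cdots X^n(\mathcal C)\subseteq Y(\mathcal C)\text{ for all }\mathcal C\supseteq\mathcal B\}.$$
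*Then $Z$ is pointwise, and $Z_T=\{L:\{L\}X^1_T\cdots X^n_T\subseteq Y_T\}$.*

*Proof.* Call the last set $Z'_T$. We first show that $Z(\mathcal B)=\bigcap_{T\in\mathrm{Mod}(\mathcal B)}Z'_T$.

For the inclusion $\subseteq$, take $\mathcal C=\mathcal C_T$.

Conversely, let $L$ lie in the intersection, let $\mathcal C\supseteq\mathcal B$, and let $K_i\in X^i(\mathcal C)$. Any $T\in\mathrm{Mod}(\mathcal C)$ is a model of $\mathcal B$ and satisfies $\mathcal C\subseteq\mathcal C_T$. By monotonicity $K_i\in X^i_T$, so $(L,K_1,\dots,K_n)\in Y_T$. Since $Y$ is pointwise, this multiset lies in $Y(\mathcal C)$.

Finally, $Z'_{\mathrm{All}}=M$. Taking $\mathcal B=\mathcal C_T$ and using (1) gives $Z_T=Z'_T$. ∎

**Proposition 2.** *Under either clause, $\Gamma\Vdash^L_{\mathcal B}\chi$ iff $L,\Gamma\Rightarrow\chi$ is true in every model of $\mathcal B$.*

*Proof.* Put $V^\varphi(\mathcal B)=\{L:\ \Vdash^L_{\mathcal B}\varphi\}$. We show by induction that $V^\varphi$ is pointwise with $V^\varphi_T=[\varphi]_T$.

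The map $P(\mathcal B)=\{L:L\vdash_{\mathcal B}\bot\}$ is pointwise with values $P_T$, because the derivable sequents form the least model.

For an atom $p$, apply Lemma 1 with $Y=P$ and $X(\mathcal C)=\{K:p,K\vdash_{\mathcal C}\bot\}$. Here $X_T=\{p\}^\perp$, so $V^p_T=\{p\}^{\perp\perp}$. In particular $V^\bot=P$.

The cases $\&$ and $\top$ are immediate. For $0$, take $X$ constantly $M$ and $Y=P$. The quantifier over extensions is then redundant, since $P$ is monotone.

For the connectives in the table, consider the conditions occurring in the hypotheses as maps of $\mathcal C$. By the induction hypothesis and Lemma 1, they are pointwise, with the following values:

- $\Vdash^K_{\mathcal C}\varphi$ has value $[\varphi]$;
- $\varphi\Vdash^K_{\mathcal C}\bot$ has value $[\varphi]^\perp$;
- $\varphi,\psi\Vdash^K_{\mathcal C}\bot$ has value $([\varphi][\psi])^\perp$;
- the hypothesis for $!\varphi$ has value $(J_T\cap[\varphi])^\perp$, using the monotone map $J\cap V^\varphi$.

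One more application of Lemma 1, with $Y=P$, gives the defining equation of $[\theta]$ in each case. This completes the induction.

Lemma 1 now shows that $\varphi_1,\dots,\varphi_n\Vdash^L_{\mathcal B}\chi$ iff $\{L\}[\varphi_1]\cdots[\varphi_n]\subseteq[\chi]$ in every model of $\mathcal B$. By (2), this inclusion says that $L,\varphi_1,\dots,\varphi_n\Rightarrow\chi$ is true. ∎

Under (e), the exponential takes only two values in each theory:
$$[\,!\varphi]=[1]\ \text{ if }\varepsilon\in[\varphi],\qquad\qquad[\,!\varphi]=[0]\ \text{ otherwise.}\tag{3}$$

## 4. Soundness

**Lemma 3.** *Fix a schematic base and a full naming. Suppose $r\in N$ and $L\vdash r$ is derivable in $\mathcal B^+$ from assumptions with succedent $\bot$. Then $L=r,S$ for a multiset $S$ of !-names.*

*Proof.* Use induction on the derivation. Assumptions and conclusions of schema instances have succedents in $O$, so these cases do not arise. The cases of (Ax) and weakening are immediate. In a contraction, at least one of the two copies of the !-name lies in $S$, and we delete that copy.

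Suppose (Subs) has premises $L'\vdash p$ and $K,p\vdash r$. By induction $K,p=r,S$, so $p\in N$. By induction again, $L'=p,S'$. Hence $L',K=r,S,S'$. ∎

**Lemma 4.** *For either clause and either kind of naming, (R) preserves truth in every $T\in\mathrm{Mod}(\mathcal B)$.*

*Proof.* For the trivial naming, (2) shows that $K\Rightarrow\bot$ is true iff $(K\vdash\bot)\in T$. The claim follows because $T$ is closed under $\mathcal B$.

For a full naming, assign a set $|a|\subseteq M$ to each atom:
$$|a|=\begin{cases}\{a\}&\text{if }a\in O,\\ J_T\cap[\varphi]&\text{if }a\text{ is the name of }!\varphi,\\ [a^\natural]&\text{otherwise.}\end{cases}$$
In every case $|a|^{\perp\perp}=[a^\natural]$. For a multiset $L$, let $|L|$ be the product of the sets assigned to its members.

For $q\in O$, call $L\vdash q$ *good* if $(L'\vdash q)\in T$ for all $L'\in|L|$. By (2), $K\vdash\bot$ is good iff $K^\natural\Rightarrow\bot$ is true. It therefore suffices to prove the following: in a $\mathcal B^+$-derivation from good assumptions with succedent $\bot$, every sequent with succedent in $O$ is good. We use induction on the derivation.

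*(Ax).* For $q\in O$ we have $|q|=\{q\}$, and $(q\vdash q)\in T$.

*Rules of $W_a$, for a !-name $a$.* We have $|a|\subseteq J_T$. The theory $T$ is closed under weakening by any $S\in J_T$ and under contracting $S,S$ to $S$, with any succedent. So both rules preserve goodness. For contraction, choose the same $S\in|a|$ for both copies of $a$.

*(Subs), with premises $L\vdash p$ and $K,p\vdash q$.* If $p\in O$, both premises are good and $|p|=\{p\}$, so we apply (Subs) in $T$. If $p\in N$, Lemma 3 gives $L=p,S$ with $S$ a multiset of !-names. The conclusion then follows from the second premise by the weakenings just treated.

*A schema instance $X_j\mapsto L_j$.* Each variable occurs exactly once in the conclusion, and the fixed atoms lie in $O$. So an element of $|K,L_1,\dots,L_m|$ has the form $K,L'_1,\dots,L'_m$ with $L'_j\in|L_j|$. The instance $X_j\mapsto L'_j$ also belongs to $\mathcal B$. Its premises lie in $T$, because the original premises are good. Hence its conclusion lies in $T$. ∎

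**Soundness in Theorems A and B.** By Proposition 2, it suffices to show that derivable sequents are true in each $T\in\mathrm{Mod}(\mathcal B)$. For $\mathrm{LL}[\mathcal B]$ this follows from phase soundness and Lemma 4. Under (e) there are three further checks.

*(EM).* If $\varepsilon\in[\varphi]$, then $\varepsilon\in[\,!\varphi]$. Otherwise $[\,!\varphi]=[0]$ by (3). Then $\varepsilon\in[{\sim}\varphi]$, so $\varepsilon\in[\,!{\sim}\varphi]$.

*(R′).* If every $K_i^\natural\Rightarrow\bot$ is true, use Lemma 4 and weakening. Otherwise one antecedent has value $[0]$ by (3), and the sequent is true.

*(Ω).* Suppose all premises are true. Let $G$ lie in the product of the values of the members of $\Gamma$, and let $L\in[\varphi]$. By (2), $L\Rightarrow\varphi$ is true, so $\varepsilon\in[\,!(\bigotimes L\multimap\varphi)]$. The premise indexed by $L$ then gives $(G,L)\in[\chi]$. ∎

## 5. Completeness

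### 5.1 A canonical model

Fix a naming for $\mathcal B$ and a consequence relation $\mathcal R$ over $\mathrm{Fm}(O)$. Write $\Gamma\Rightarrow_{\mathcal R}\chi$ for membership in $\mathcal R$, and put
$$\langle\varphi\rangle=\{L\in M:L^\natural\Rightarrow_{\mathcal R}\varphi\}.$$

- $\mathcal R$ is *dense* if $\varphi,\Gamma\Rightarrow_{\mathcal R}\chi$ holds whenever $L^\natural,\Gamma\Rightarrow_{\mathcal R}\chi$ holds for all $L\in\langle\varphi\rangle$.
- $\mathcal R$ is *decisive* if, for every $\varphi$, either $\Rightarrow_{\mathcal R}\varphi$ or $!\varphi\Rightarrow_{\mathcal R}0$.

For a full naming every $\mathcal R$ is dense, because the name of $\varphi$ belongs to $\langle\varphi\rangle$.

**Lemma 5.** *Let $\mathcal R$ be dense and closed under (R). Under (s), assume that the naming is full. Under (e), assume that $\mathcal R$ is decisive. Then there is $T\in\mathrm{Mod}(\mathcal B)$ in which the true sequents over $\mathrm{Fm}(O)$ are exactly the members of $\mathcal R$.*

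*Proof.* Let $T$ be the closure of $\{K\vdash\bot:K\in\langle\bot\rangle\}$ under $\mathcal B^+$. It is a model of $\mathcal B$. Derivations are finite and $\mathcal R$ is closed under (R), so $P_T=\langle\bot\rangle$.

Using density $n$ times in one direction and cut in the other, we obtain
$$\{K\}\langle\varphi_1\rangle\cdots\langle\varphi_n\rangle\subseteq\langle\chi\rangle\iff K^\natural,\varphi_1,\dots,\varphi_n\Rightarrow_{\mathcal R}\chi.\tag{4}$$
Taking $\chi=\bot$ gives
$$\langle\varphi\rangle^\perp=\langle\neg\varphi\rangle,\qquad(\langle\varphi\rangle\langle\psi\rangle)^\perp=\langle\neg(\varphi\otimes\psi)\rangle.\tag{5}$$
We next prove
$$(J_T\cap\langle\varphi\rangle)^\perp=\langle\neg\,!\varphi\rangle.\tag{6}$$

*Under (e).* If $\Rightarrow_{\mathcal R}\varphi$, then $!\varphi$ is equivalent to $1$ in $\mathcal R$, and both sides equal $\langle\bot\rangle$. Otherwise $J_T\cap\langle\varphi\rangle$ is empty and $!\varphi\Rightarrow_{\mathcal R}0$, so both sides equal $M$.

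*Under (s).* By construction, $T$ is closed under $W_a$ for every !-name $a$. Conversely, suppose $T$ is closed under $W_a$, and pick $r\in N$. Then $(r,a\vdash r)\in T$, so $a$ is a !-name by Lemma 3. Thus $J_T$ consists exactly of the multisets of !-names.

By dereliction, the name of $!\varphi$ lies in $J_T\cap\langle\varphi\rangle$. This gives $\subseteq$ in (6). For any $S\in J_T\cap\langle\varphi\rangle$, promotion gives $S^\natural\Rightarrow_{\mathcal R}\,!\varphi$. Cut then gives $\supseteq$.

We now show that $[\theta]_T=\langle\theta\rangle$, by induction on $\theta\in\mathrm{Fm}(O)$. For $p\in O$ we have $\{p\}^\perp=\langle\neg p\rangle$, so $[p]=\langle\neg\neg p\rangle=\langle p\rangle$ by (5). The cases $\top$ and $\&$ follow from $\langle\top\rangle=M$ and $\langle\varphi\,\&\,\psi\rangle=\langle\varphi\rangle\cap\langle\psi\rangle$.

In the remaining cases, (5), (6) and the induction hypothesis give $[\theta]=\langle\theta'\rangle$, where:

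| $\theta$ | $\theta'$ |
|---|---|
| $1$ | $\neg\bot$ |
| $0$ | $\neg\top$ |
| $\varphi\otimes\psi$ | $\neg\neg(\varphi\otimes\psi)$ |
| $\varphi\multimap\psi$ | $\neg(\varphi\otimes\neg\psi)$ |
| $\varphi$ ⅋ $\psi$ | $\neg(\neg\varphi\otimes\neg\psi)$ |
| $\varphi\oplus\psi$ | $\neg(\neg\varphi\,\&\,\neg\psi)$ |
| $!\varphi$ | $\neg\neg\,!\varphi$ |

Each $\theta'$ is equivalent to $\theta$ in LL, so $\langle\theta'\rangle=\langle\theta\rangle$. Finally, (4) with $K=\varepsilon$ identifies truth in $T$ with membership in $\mathcal R$. ∎

**Completeness in Theorem B(1).** Apply Lemma 5 to the set of sequents derivable in $\mathrm{LL}[\mathcal B]$. An underivable sequent is false in the resulting model of $\mathcal B$. By Proposition 2 it is not supported. ∎

### 5.2 Completeness under clause (e)

We use the following standard observation.

**(Ded)** *Take a calculus extending* LL *and a finite set $H$ of formulas. The sequents $\Gamma\Rightarrow\chi$ for which $!H,\Gamma\Rightarrow\chi$ is derivable form a consequence relation. It contains every derivable sequent, and it contains $\Rightarrow\varphi$ for each $\varphi\in H$.*

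Indeed, weakening and contraction carry the context $!H$ through each rule of LL, and promotion permits this context. The last claim is dereliction and weakening.

**Lemma 6.** *Suppose $\Gamma_0\Rightarrow\chi_0$ is underivable in $\mathrm{LL}^\circ[\mathcal B]$, or in $\mathrm{LL}^\omega[\mathcal B]$. Then, for the corresponding naming, some dense and decisive consequence relation closed under (R) omits this sequent.*

*Proof.* Work in the calculus concerned. Call a finite set $H$ *consistent* if $!H\Rightarrow0$ is underivable. We need three facts.

(i) *If $H\cup\{{\sim}\varphi\}$ is inconsistent, then $!H\Rightarrow\varphi$ is derivable.* Both $!H,\,!{\sim}\varphi\Rightarrow\varphi$ and $!H,\,!\varphi\Rightarrow\varphi$ are derivable. Combine them using (EM).

(ii) *If $H$ is consistent, so is $H\cup\{\varphi\}$ or $H\cup\{{\sim}\varphi\}$.* Otherwise (EM) yields $!H\Rightarrow0$.

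(iii) *In $\mathrm{LL}^\omega[\mathcal B]$, suppose $H$ is consistent and contains ${\sim}(\varphi\multimap\psi)$. Then, for some $L\in M$, the set*
$$H\cup\{{\textstyle\bigotimes}L\multimap\varphi,\ {\sim}({\textstyle\bigotimes}L\multimap\psi)\}$$
*is consistent.* Suppose not. By (i), the sequent $!H,\,!(\bigotimes L\multimap\varphi),L\Rightarrow\psi$ is derivable for every $L$. Rule (Ω) gives $!H,\varphi\Rightarrow\psi$, and hence $!H\Rightarrow\,!(\varphi\multimap\psi)$ by promotion. Since ${\sim}(\varphi\multimap\psi)\in H$, we obtain $!H\Rightarrow0$, a contradiction.

Let $\gamma=\bigotimes\Gamma_0\multimap\chi_0$. By (i), $H_0=\{{\sim}\gamma\}$ is consistent. Enumerate $\mathrm{Fm}(O)$ as $\theta_0,\theta_1,\dots$. Obtain a consistent $H_{n+1}$ from $H_n$ by adding $\theta_n$ or ${\sim}\theta_n$, using (ii). In the case of $\mathrm{LL}^\omega[\mathcal B]$, if we added ${\sim}\theta_n$ and $\theta_n$ is an implication, also add two formulas as in (iii).

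Let $\Gamma\Rightarrow_{\mathcal R}\chi$ mean that $!H_n,\Gamma\Rightarrow\chi$ is derivable for some $n$. By (Ded), $\mathcal R$ is an increasing union of consequence relations. The rules of LL are finitary, so $\mathcal R$ is a consequence relation. It is decisive by construction. It is closed under (R): promote the formulas $\neg\bigotimes K_i^\natural$ and cut against (R′).

If ${\sim}\theta$ belongs to some $H_n$, then $\Rightarrow_{\mathcal R}\theta$ fails. Otherwise promotion would give $\Rightarrow_{\mathcal R}0$, contradicting consistency. Taking $\theta=\gamma$ shows that $\mathcal R$ omits $\Gamma_0\Rightarrow\chi_0$.

Density is automatic for a full naming. For the trivial naming, suppose $\varphi,\Gamma\Rightarrow_{\mathcal R}\chi$ fails, and put $\psi=\bigotimes\Gamma\multimap\chi$. At the stage treating $\varphi\multimap\psi$ we must have added ${\sim}(\varphi\multimap\psi)$. The multiset $L$ chosen at that stage satisfies $L\Rightarrow_{\mathcal R}\varphi$ but not $L,\Gamma\Rightarrow_{\mathcal R}\chi$. So $\mathcal R$ is dense. ∎

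**Completeness in Theorems A and B(2).** By Lemmas 6 and 5, an underivable sequent is false in some model of $\mathcal B$. By Proposition 2 it is not supported. ∎

## 6. Consequences

### 6.1 Bases as extensions of linear logic

For a set $\Sigma$ of schemas, let $\mathrm{LL}+\Sigma$ be LL with these schemas as additional rules. In them, $\vdash$ is read as $\Rightarrow$, and the variables range over multisets of *formulas*.

**Corollary 7.** *Let $\mathcal B$ be the schematic base given by $\Sigma$. Suppose every premise of every schema has succedent $\bot$. Then, under (s), $\Gamma\Vdash_{\mathcal B}\chi$ iff $\mathrm{LL}+\Sigma$ derives $\Gamma\Rightarrow\chi$.*

*Proof.* Choose a full naming whose set $O$ contains the atoms of the sequent. We may restrict $\mathrm{LL}+\Sigma$ to $\mathrm{Fm}(O)$, by substituting $\bot$ for all other atoms in a derivation. By Theorem B, it remains to compare this calculus with $\mathrm{LL}[\mathcal B]$.

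Applying $\natural$ to a $\mathcal B^+$-derivation gives a derivation in $\mathrm{LL}+\Sigma$. The rules (Ax) and (Subs) become identity and cut. The rules $W_a$ become weakening and contraction of $!$-formulas. Schema instances remain schema instances. So (R) is derivable in $\mathrm{LL}+\Sigma$.

Conversely, take a formula instance of a schema, and replace the formulas substituted for its variables by their names. This gives a rule of $\mathcal B$, with premises $K_i\vdash\bot$ and conclusion $L\vdash q$. Let $a$ be the name of $\neg q$. By (Subs),
$$K_1;\dots;K_n;(q,a)\ \succ\ (L,a).$$
Since $q,\neg q\Rightarrow\bot$ is derivable, (R) leads from the premises $K_i^\natural\Rightarrow\bot$ to $L^\natural,\neg q\Rightarrow\bot$. Hence $L^\natural\Rightarrow q$. ∎

The case $\Sigma=\varnothing$ is global soundness and completeness for LL. Its restriction to MALL is the main theorem of [1].

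The corollary also covers any set of atomic axioms that leaves infinitely many atoms unused. Likewise it covers any combination of
$$\frac{X\vdash\bot}{X,Y\vdash\bot},\qquad\frac{X,X,Y\vdash\bot}{X,Y\vdash\bot},\qquad\frac{X\vdash\bot\qquad Y\vdash\bot}{X,Y\vdash\bot}.$$
Thus affine LL, contractive LL and LL with Mix are each the exact logic of one explicit base.

### 6.2 The exponentials proposed in [1]

**Proof of Theorem C.** By monotonicity, validity is support in $\mathcal S$. By Theorem B(2), this is derivability in $\mathrm{LL}^\circ[\mathcal S]$.

For $\mathcal S$, the translation in the proof of Corollary 7 shows that (R) is a derived rule of LL. Applying (Ded) with $H=\{\neg\bigotimes K_i^\natural:1\le i\le n\}$ shows that the axioms (R′) are LL-derivable. So $\mathrm{LL}^\circ[\mathcal S]$ is LL + (EM) over $\mathrm{Fm}(O)$. As before, the restriction to $\mathrm{Fm}(O)$ is harmless.

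Now fix a theory $T$. If $\varepsilon\in[p]$, the displayed sequent is true by weakening. Otherwise (3) gives, in turn,
$$[\,!p]=[0],\qquad[\,!(\,!p\multimap q)]=[1],\qquad[\,!(\,!p\multimap q)\multimap p]=[p].$$
The antecedent therefore has value $[0]$, and the sequent is again true. By Proposition 2 it is valid.

To see that LL does not derive it, read the multiplicative and additive connectives classically, and read $!$ as the S4 box. All rules of LL are sound for this reading. Take two worlds $u<v$, with $p$ true only at $v$ and $q$ true nowhere. Then $\Box(\Box p\to q)$ fails at both worlds. So the antecedent holds at $u$, while $p$ fails there. ∎

The sequent is Girard's translation of Peirce's law. Its validity is a linear counterpart of the classical behaviour of Sandqvist's semantics over production rules, analysed in [6]. Excluded-middle axioms of this general kind are studied in [11]. There is no conflict with [4], whose atomic rules do not have fixed contexts.

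The clause for $?$ printed in [1], and conjectured there to be sound, is not sound. It says that $\Vdash^L_{\mathcal B}\,?\varphi$ iff $\Vdash^{L,K}_{\mathcal C}\bot$ for all $\mathcal C\supseteq\mathcal B$ and $K$ satisfying
$$\text{for all }\mathcal D\supseteq\mathcal C,\quad \Vdash^K_{\mathcal D}\varphi\ \text{ implies }\ \Vdash^K_{\mathcal D}\bot .$$
For $\varphi=\bot$ this condition always holds. Validity of the LL-derivable sequent $\bot\Rightarrow\,?\bot$ would therefore give $\bot,\bot\vdash_{\mathcal S}\bot$. But $\mathcal S$ derives only identities. Defining $?\varphi$ as $\neg\,!\neg\varphi$, as we have done, avoids the problem.

## 7. Proof of Theorem D

**Upper bound.** Let $\mathcal B$ be decidable. By Proposition 2, support is equivalent to the following statement: for every set $T$ of atomic sequents and every assignment of subsets of $M$ to formulas, if $T$ is closed under $\mathcal B$ and the assignment satisfies the equations for $[\cdot]_T$, then the required inclusion holds. Everything after the two universal set quantifiers is arithmetical, including the definition of $J_T$. So support is $\Pi^1_1$.

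**Lower bound.** By Kleene's normal form theorem [12, Ch. 16], there is a uniformly decidable sequence of trees $U_e\subseteq\mathbb N^{<\mathbb N}$ such that
$$\{e:U_e\text{ has no infinite branch}\}$$
is $\Pi^1_1$-complete.

List the atoms other than $\bot$, computably and without repetition, as $q$, $p_e$, $w_n$ and $z_\tau$, where $e,n\in\mathbb N$ and $\tau\in\mathbb N^{<\mathbb N}$. Let $T_0$ consist of all identities $a\vdash a$ and the sequents
$$q,w_n\vdash\bot\quad(n\in\mathbb N),\qquad\qquad z_\tau,w_n\vdash\bot\quad(\mathrm{length}(\tau)\ne n).$$
Let $s_{e,\tau}$ be the sequent $p_e,z_\tau\vdash\bot$. Call a sequent *permitted* if it lies in $T_0$ or equals $s_{e,\tau}$ with $\tau\in U_e$.

The base $\mathcal B$ consists of $\mathcal S$ and the following rules, where $t$ ranges over all atomic sequents:

- each member of $T_0$, as an axiom;
- from $s$ infer $t$, whenever $s$ is not permitted;
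- from $s_{e,\sigma}$ and $s_{e,\tau}$ infer $t$, whenever $\sigma$ and $\tau$ are incomparable.

This base is decidable.

*Its models.* Let $c=(c_e)_e$ be a family in which each $c_e\subseteq U_e$ is a chain, possibly empty. Put
$$T_c=T_0\cup\{s_{e,\tau}:e\in\mathbb N,\ \tau\in c_e\}.$$
The rules force every model other than $\mathrm{All}$ to have this form.

Conversely, each $T_c$ is a model. Only (Subs) needs checking. If its first premise is an identity, the conclusion equals the second premise. Otherwise the cut atom is $\bot$. The second premise must then be $\bot\vdash\bot$, and the conclusion equals the first premise.

In particular, the least model is $T_0$, so $\vdash_{\mathcal B}$ is decidable.

*The formulas.* Let
$$\varphi_e=(p_e\,\&\,\neg q)\otimes\top .$$
In $T_c$ we have
$$[\neg q]=\{q\}^\perp=\{w_n:n\in\mathbb N\},\qquad\{p_e\}^\perp=\{z_\tau:\tau\in c_e\}.$$
Therefore
$$X:=[p_e\,\&\,\neg q]=\{w_n:\text{no member of }c_e\text{ has length }n\}.$$
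Every member of $P_{T_c}$ has at most two elements. If $X\ne\varnothing$, it follows that $(XM)^\perp=\varnothing$, so $[\varphi_e]=M$. If $X=\varnothing$, then $[\varphi_e]=M^\perp=\varnothing$.

Thus $\Rightarrow\varphi_e$ is false in $T_c$ exactly when the chain $c_e$ has a member of every length, that is, when $c_e$ is an infinite branch of $U_e$. In $\mathrm{All}$ every sequent is true. By Proposition 2,
$$\Vdash_{\mathcal B}\varphi_e\iff U_e\text{ has no infinite branch.}$$
This proves $\Pi^1_1$-hardness. ∎

**Scope.** Under clause (s), Proposition 2 and Theorem D apply to arbitrary and to decidable bases respectively, but we have given a calculus only for schematic bases. For the semantics of [1], with or without its proposed clause for $!$, Theorem A has no restriction on the base.

## References

1. V. Barroso-Nascimento, E. Piotrovskaya, E. Pimentel. *A proof-theoretic approach to the semantics of classical linear logic.* MFPS 2025. arXiv:2504.08349.
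2. E. Piotrovskaya. *From phase semantics to base-extension semantics (and back).* arXiv:2606.13855, 2026.
3. V. Barroso-Nascimento, A. Chakrabarty, E. Pimentel. *A generalised and modular proof-theoretic semantics for sequent systems.* arXiv:2610.23822, 2026.
4. Y. Buzoku. *A proof-theoretic semantics for intuitionistic linear logic.* arXiv:2402.01982.
5. A. V. Gheorghiu. *Support is search.* arXiv:2603.13018, 2026.
6. D. Makinson. *On an inferential semantics for classical logic.* Logic Journal of the IGPL 22 (2014), 147–154.
7. T. Sandqvist. *Base-extension semantics for intuitionistic sentential logic.* Logic Journal of the IGPL 23 (2015).
8. J.-Y. Girard. *Linear logic.* Theoretical Computer Science 50 (1987).
9. Y. Lafont. *The finite model property for various fragments of linear logic.* Journal of Symbolic Logic 62 (1997).
10. A. Ciabattoni, N. Galatos, K. Terui. *Algebraic proof theory for substructural logics: cut-elimination and completions.* Annals of Pure and Applied Logic 163 (2012).
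11. T. Lávička, A. Přenosil. *Semisimplicity, Glivenko theorems, and the excluded middle.* arXiv:2101.03528.
12. H. Rogers. *Theory of Recursive Functions and Effective Computability.* McGraw-Hill, 1967.
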